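\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\usepackage[textheight=8.77in, textwidth=6.6in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{TwoRemarks}{Two Remarks}

\newcommand{\CL}{\mathrm{CL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\pair}[2]{\langle #1,\,#2\rangle}
\numberwithin{equation}{section}

\begin{document}
\title[Class groups and quadratic twists of rank two]{On class groups, points of infinite order, and quadratic twists of rank two}
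\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ideal class pairings map the Mordell--Weil group of an elliptic curve $E/\Q$ to the class groups $\CL(-D)$ of imaginary quadratic fields. Blum, Choi, Hoey, Iskander, Lakein, and Martinez used them to embed $E_{\tor}(\Q)$ in $\CL(-D)$ for discriminants whose twists $E_{-D}$ have rank at least $2$, provided that the Parity Conjecture holds. By Mazur's theorem, only fifteen groups arise in this way. We show that points of infinite order yield subgroups of arbitrary exponent, and that the two points on the twist can be constructed unconditionally. Suppose that $E$ has positive rank, non-trivial torsion, and no complex multiplication, and let $m$ be the odd part of $|E_{\tor}(\Q)|$. Then for every $n\geq 1$ there are infinitely many fundamental discriminants $-D<0$ for which
$$r_\Q(E_{-D})\geq 2\qquad\text{and}\qquad (\Z/n\Z)^2\times \Z/m\Z\hookrightarrow \CL(-D).$$
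In particular, if $\ell\in\{3,5,7\}$ divides $|E_{\tor}(\Q)|$, then infinitely many twists of rank at least $2$ come from imaginary quadratic fields with an infinite $\ell$-class field tower.
\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec1}

It is expected that every finite abelian group is a subgroup of the class group $\CL(-D)$ for infinitely many imaginary quadratic fields $\Q(\sqrt{-D})$. For groups of odd order, the heuristics of Cohen and Lenstra \cite{CL} even predict a positive proportion of such fields. Nagell \cite{Nagell} settled the cyclic case in 1922, and Yamamoto \cite{Yamamoto} treated groups with two generators in 1970. Their discriminants are built from perfect powers, and the families obtained are very thin.

Quadratic twists of rank at least $2$ are also rare. For an elliptic curve $E/\Q$, write $E_{-D}$ for its twist by $\Q(\sqrt{-D})$, and $r_\Q(E_{-D})$ for the Mordell--Weil rank of this twist. Smith \cite{Smith} proved that the twists of rank at least $2$ have density zero. Under the Parity Conjecture, Gouv\^ea and Mazur \cite{GM} found $\gg_\varepsilon X^{\frac12-\varepsilon}$ of them with discriminant up to $X$. Unconditional constructions were given by Mestre \cite{MestreRank}, Stewart and Top \cite{ST}, Rubin and Silverberg \cite{RS}, and Xarles \cite{Xarles}. These families are thin as well, and there is no evident reason for them to meet those of Nagell and Yamamoto.

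The two subjects are linked by the \textit{ideal class pairings} $E(\Q)\times E_{-D}(\Q)\to\CL(-D)$ of Buell, Call, Soleng, Mazur, and Tate \cite{Buell,BuellCall,MT,Soleng}. Building on work of Griffin and Ono \cite{GO}, Blum, Choi, Hoey, Iskander, Lakein, and Martinez \cite[Theorem~1.2]{Source} found $\gg_\varepsilon X^{\frac12-\varepsilon}$ fundamental discriminants $-X<-D<0$ for which $E_{-D}$ has positive rank and $E_{\tor}(\Q)$ embeds in $\CL(-D)$. When the conductor of $E$ is not a square, the Parity Conjecture lets them require $r_\Q(E_{-D})\geq2$ as well. In their work the points of infinite order bound the size of $\CL(-D)$ from below, but only the torsion points give information about its structure. Mazur's theorem \cite{Mazur} therefore confines their subgroups to a list of fifteen, with orders divisible by no prime greater than $7$.

In this paper, we show that the points of infinite order give subgroups of any exponent, along a family of twists whose rank is unconditionally at least $2$.

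\begin{theorem}\label{main}
Let $E/\Q$ be an elliptic curve of positive rank without complex multiplication. Suppose that $E$ has a rational isogeny of prime degree, or that its discriminant is a square. Let $m$ be the odd part of $|E_{\tor}(\Q)|$. Then for every $n\geq1$, there are infinitely many fundamental discriminants $-D<0$ for which the following are true.
\begin{enumerate}
\item We have $r_\Q(E_{-D})\geq 2$.
\item The group $(\Z/n\Z)^2\times\Z/m\Z$ embeds in $\CL(-D)$.
\end{enumerate}
\end{theorem}

\begin{TwoRemarks} \ \

\noindent (1) A curve with non-trivial torsion has a rational isogeny of prime degree. Hence Theorem~\ref{main} applies to every non-CM curve of positive rank for which the embedding in \cite{Source} is not vacuous. Since $E_{\tor}(\Q)$ has at most two generators, taking $n$ to be a multiple of its order gives such an embedding.

\noindent (2) We do not recover the count $X^{\frac12-\varepsilon}$ of \cite{Source}. Our fields are indexed by points of $E(\Q)$, so we expect only a power of $\log X$ of them to have $D<X$, and we prove only that there are infinitely many.
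\end{TwoRemarks}

Koch and Venkov \cite{KV} proved that for an odd prime $\ell$, an imaginary quadratic field has an infinite $\ell$-class field tower whenever its class group has $\ell$-rank at least $3$. Taking $n=\ell$ gives the following result.

\begin{corollary}\label{cor}
Let $E/\Q$ be an elliptic curve of positive rank without complex multiplication, and suppose that $\ell\in\{3,5,7\}$ divides $|E_{\tor}(\Q)|$. Then there are infinitely many fundamental discriminants $-D<0$ such that $r_\Q(E_{-D})\geq2$, the group $(\Z/\ell\Z)^3$ embeds in $\CL(-D)$, and the $\ell$-class field tower of $\Q(\sqrt{-D})$ is infinite.
\end{corollary}

\noindent With no condition on a twist, infinite families of $3$-rank and $5$-rank at least $3$ go back to Craig \cite{Craig} and Mestre \cite{Mestre5}.

The idea behind Theorem~\ref{main} is as follows. Suppose that an algebraic construction attaches to each $P\in E(\Q)$ a quadratic field $\Q(\sqrt{-D})$ and points $Q_1,\dots,Q_k\in E_{-D}(\Q)$ whose ideal class pairings with $P$ all vanish. Apply the construction to $P=NP_0$. By bilinearity, the pairings of $P_0$ with the $Q_i$ are killed by $N$, and we show that they usually generate a group close to $(\Z/N\Z)^k$. Thus divisibility in $E(\Q)$ takes the place of the perfect powers used by Nagell and Yamamoto, and the same points $Q_i$ account for both conclusions of Theorem~\ref{main}. In Section~\ref{sec2} we formalize such constructions as \textit{suitable covers} of $E$, for which we prove the following.

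\begin{theorem}\label{criterion}
Let $E/\Q$ be an elliptic curve of positive rank, and let $T\in E(\Q)$ have odd order $m\geq1$. Suppose that $E$ has a $T$-suitable cover of rank $k$. Then for every $n\geq 1$, there are infinitely many fundamental discriminants $-D<0$ such that $r_\Q(E_{-D})\geq k$ and $(\Z/n\Z)^k\times\Z/m\Z$ embeds in $\CL(-D)$.
\end{theorem}

Several of our tools have precedents. Curves on which a pullback of the Poincar\'e bundle is trivial are the geometric basis of the quadratic Chabauty method \cite{BD,EL}. Specializing torsion line bundles to ideal classes is a method developed by Mestre \cite{Mestre83}, Agboola and Pappas \cite{AP}, Gillibert and Levin \cite{GL}, and Bilu and Gillibert \cite{BG}. We adapt it to covers of an elliptic curve. The curves of genus two that we use are those of Howe, Lepr\'evost, and Poonen \cite{HLP}.

The paper has three further sections. In Section~\ref{sec2}, we define suitable covers and use them to produce torsion line bundles. In Section~\ref{sec3}, we specialize these bundles to ideal classes and prove Theorem~\ref{criterion}. In Section~\ref{sec4}, we construct a suitable cover of rank $2$ and deduce Theorem~\ref{main}.

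\section{Torsion Line Bundles from a Pairing}\label{sec2}

Fix an elliptic curve $E/\Q$ with origin $\OO$, and let $\Theta\in\Pic(E)$ be the class of the divisor $(\OO)$. We write Picard groups additively. Unless we say otherwise, curves are smooth, projective, and geometrically connected. For such a curve $V/\Q$, we regard $\Pic(V)$ as a subgroup of $\Pic(V_{\Qbar})$.

For morphisms $\alpha,\beta\colon V\to E$, define
$$\pair{\alpha}{\beta}:=(\alpha+\beta)^*\Theta-\alpha^*\Theta-\beta^*\Theta\in\Pic(V).$$
This is the geometric counterpart of the ideal class pairing. It is symmetric and compatible with pullback, and it is bilinear by the theorem of the cube \cite[\S6]{Mumford}. If a point $t\in E(\Qbar)$ is viewed as a constant morphism, then we have
\begin{equation}\label{basic}
\pair{\alpha}{\alpha}=2\,\alpha^*\Theta\qquad\text{and}\qquad \pair{t}{\beta}=\beta^*\big((-t)-(\OO)\big).
\end{equation}
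In particular, $\alpha\mapsto\deg\alpha$ is a quadratic form. We write $E(\R)^0$ for the identity component of $E(\R)$.

\begin{definition}\label{suitable}
Let $\pi\colon Y\to E$ be a ramified double cover over $\Q$ with covering involution $\sigma$, and let $q_1,\dots,q_k\colon Y\to E$ be morphisms over $\Q$, where $k\geq1$. We call these data a \textbf{suitable cover of rank $k$} if the following hold.
\begin{enumerate}
\item[(S1)] We have $q_i\circ\sigma=-q_i$, and no non-trivial $\Z$-linear combination of the $q_i$ is constant.
\item[(S2)] Each class $\pair{\pi}{q_i}$ has finite order in $\Pic(Y)$.
\item[(S3)] The fiber $\pi^{-1}(\OO)$ consists of two geometric points, and there is an automorphism $\tau$ of $Y$ over $\Q$ that fixes both of them and satisfies $\pi\circ\tau=-\pi$ and $q_i\circ\tau=q_i$.
\item[(S4)] Some point of $E(\R)^0$ has no preimage in $Y(\R)$.
\end{enumerate}
\end{definition}

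The essential condition is (S2). We use (S3) to control the primes of bad reduction, and (S4) to obtain imaginary fields.

We need one more condition to include the torsion of $E$. Let $T\in E(\Q)$ have odd order $m$, and let $h\in\Q(E)$ be the function with
$$\dv(h)=m\,(T)-m\,(-T)\qquad\text{and}\qquad h(\OO)=1.$$
The function $R\mapsto h(R)\,h(-R)$ has trivial divisor, so it is identically $1$.

\begin{definition}\label{Tsuitable}
A suitable cover is \textbf{$T$-suitable} if $m=1$, or if a point $y_0\in\pi^{-1}(\OO)$ generates a quadratic field $K_0$ and satisfies the following.
\begin{enumerate}
\item[(T1)] We have $q_1(y_0)\neq\pm T$, and $h(q_1(y_0))$ generates the $m$th power of a fractional ideal of $K_0$.
\item[(T2)] The number $h(q_1(y_0))$ is not an $\ell$th power in $K_0$ for any prime $\ell\mid m$.
\end{enumerate}
\end{definition}

For the rest of this section, fix a $T$-suitable cover of rank $k$, and put $\Lambda:=\Z q_1\oplus\dots\oplus\Z q_k$.

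\begin{lemma}\label{orderm}
The class $\pair{T}{q_1}\in\Pic(Y)$ has order exactly $m$.
\end{lemma}

\begin{proof}
The class is killed by $m$. Suppose that it is killed by $m/\ell$ for some prime $\ell\mid m$. By \eqref{basic}, the divisor $q_1^*((T)-(-T))$ has class $-2\pair{T}{q_1}$. Hence $h\circ q_1=\lambda\,g^\ell$ for some $\lambda\in\Q^\times$ and $g\in\Q(Y)$. Evaluate this identity at $y_0$ and take the norm from $K_0$ to $\Q$. The conjugate of $q_1(y_0)$ is $q_1(\sigma y_0)=-q_1(y_0)$, so the left side has norm $1$. Thus $\lambda^2$ is an $\ell$th power in $\Q$. Since $\ell$ is odd, so is $\lambda$, and this contradicts (T2).
\end{proof}

For $N\geq1$, define
$$Y_N:=\{(x,y)\in E\times Y\ :\ Nx=\pi(y)\},\qquad \xi_N(x,y):=x.$$
The projection $Y_N\to Y$ is \'etale, so $Y_N$ is smooth. The map $\xi_N\colon Y_N\to E$ is a ramified double cover, so $Y_N$ is geometrically connected. Over $\Qbar$, the cover $Y_N\to Y$ is Galois, with $t\in E[N]$ acting by $(x,y)\mapsto(x+t,y)$. We regard the elements of $\Lambda$ as morphisms on $Y_N$, and we let $\tau$ act on $Y_N$ by $(x,y)\mapsto(-x,\tau y)$. For each $M\geq1$, there is a map $Y_{NM}\to Y_N$ given by $(x,y)\mapsto(Mx,y)$.

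For $q\in\Lambda$, bilinearity gives
\begin{equation}\label{divide}
N\,\pair{\xi_N}{q}=\pair{\pi}{q}\quad\text{in }\Pic(Y_N),
\end{equation}
so $\pair{\xi_N}{q}$ has finite order by (S2). The next proposition shows that these torsion classes satisfy few relations, even after further pullback.

\begin{proposition}\label{independent}
There is an integer $c\geq1$, depending only on the cover, with the following property. Let $N,M\geq1$, $b\in\Z$, and $q\in\Lambda$. If the class
$$b\,\pair{T}{q_1}+\pair{\xi_N}{q}\in\Pic(Y_N)$$
becomes trivial on $Y_{NM}$, then $m\mid b$ and $c\,q\in N\Lambda$.
\end{proposition}

\begin{proof}
We work over $\Qbar$. We first claim that for $t\in E(\Qbar)$ and $q'\in\Lambda$,
\begin{equation}\label{claim}
\text{if $\pair{t}{q'}$ becomes trivial on $Y_{NM}$, then $2\pair{t}{q'}=0$ in $\Pic(Y_{\Qbar})$.}
\end{equation}
The line bundles on $Y$ that become trivial on $Y_{NM}$ are those attached to characters of the Galois group $E[NM]$. Since $Y_{NM}\to Y$ is the pullback by $\pi$ of multiplication by $NM$ on $E$, each of them is the pullback by $\pi$ of a line bundle on $E$. They are therefore fixed by $\sigma^*$. However, (S1) gives $\sigma^*\pair{t}{q'}=-\pair{t}{q'}$, and this proves \eqref{claim}.

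By hypothesis, we have
\begin{equation}\label{relation}
b\,\pair{T}{q_1}+\pair{M\xi_{NM}}{q}=0\quad\text{on }Y_{NM}.
\end{equation}
By (S3), the map $\tau^*$ fixes the first term and negates the second. Hence $\pair{2bT}{q_1}$ is trivial on $Y_{NM}$, and \eqref{claim} gives $4b\,\pair{T}{q_1}=0$ on $Y$. Since $m$ is odd, Lemma~\ref{orderm} shows that $m\mid b$.

Next, pull back \eqref{relation} by the action of $t\in E[NM]$. This adds $\pair{Mt}{q}$ to the left side, so that class is trivial on $Y_{NM}$. The points $Mt$ exhaust $E[N]$, so \eqref{claim} gives
\begin{equation}\label{kills}
2\pair{t}{q}=0\ \text{ in }\Pic(Y_{\Qbar})\quad\text{for all }t\in E[N].
\end{equation}
By \eqref{basic}, the map $\lambda_q\colon t\mapsto\pair{t}{q}$ belongs to the finitely generated free abelian group $\Hom(E,\Jac(Y))$. The assignment $q\mapsto\lambda_q$ is additive. It is injective on $\Lambda$ by (S1), because $q_*q^*$ is multiplication by $\deg q$. Let $c_0$ be the index of the image of $\Lambda$ in its saturation. By \eqref{kills}, we have $2\lambda_q=N\mu$ for some homomorphism $\mu$, which lies in this saturation. Thus $c_0\mu=\lambda_{q'}$ for some $q'\in\Lambda$, and so $2c_0\,q=Nq'$. We may take $c:=2c_0$.
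\end{proof}

\section{From Line Bundles to Ideal Classes}\label{sec3}

We now specialize the line bundles of Section~\ref{sec2} at quadratic points. We begin with two lemmas about a ramified double cover $\xi\colon Z\to E$ over $\Q$. The first produces ideals, and is a form of the Chevalley--Weil theorem.

\begin{lemma}\label{ideals}
Suppose that $\xi$ is unramified over $\OO$. Let $g\in\Q(Z)^\times$ have divisor divisible by $N$. Assume that for each $z\in\xi^{-1}(\OO)$, the value $g(z)$ is finite and non-zero, and generates the $N$th power of a fractional ideal of $\Q(z)$. Then there is a subgroup $\Gamma\subseteq E(\Q)$ of finite index such that the same is true for each $z\in\xi^{-1}(\Gamma)$.
\end{lemma}

\begin{proof}
Choose a non-empty finite set $S$ of primes such that $Z$ has a smooth projective model over $\Z[1/S]$ on which the divisor of $g$ has no vertical component. On this model, $\dv(g)$ is $N$ times a Cartier divisor. Hence, for each algebraic point $z$ which is not a zero or pole of $g$, the valuation of $g(z)$ is divisible by $N$ at every prime of $\Q(z)$ not above $S$.

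Let $p\in S$. Since $\xi$ is \'etale over $\OO$, there is an open subgroup $U_p\subseteq E(\Q_p)$ with the following property. For $P\in U_p$, matching each point $z\in Z(\Qbar_p)$ over $P$ with the nearby point $z_0$ over $\OO$ is a Galois-equivariant bijection between the two fibers, and $|g(z)|_p=|g(z_0)|_p$. In particular, we have $\Q_p(z)=\Q_p(z_0)$, so $g(z)$ and $g(z_0)$ have the same normalized valuation. This valuation is divisible by $N$ by hypothesis. Each $U_p$ has finite index in the compact group $E(\Q_p)$, so we may take $\Gamma:=E(\Q)\cap\bigcap_{p\in S}U_p$.
\end{proof}

The second lemma will show that these ideals are rarely principal. It takes the place of Hilbert's irreducibility theorem. Let $Z^{(M)}$ denote the pullback of $\xi\colon Z\to E$ by multiplication by $M$ on $E$.

\begin{lemma}\label{irreducible}
Let $g\in\Q(Z)^\times$ and $N\geq1$. Suppose that there are infinitely many points $z\in Z(\Qbar)$ of degree $2$ such that $\xi(z)\in E(\Q)$ and $g(z)$ is an $N$th power in $\Q(z)$. Then $g$ is an $N$th power in $\Qbar(Z^{(M)})$ for some $M\geq1$.
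\end{lemma}

\begin{proof}
Write $\Q(Z)=\Q(E)(\sqrt d)$ and $g=\alpha+\beta\sqrt d$, where $d,\alpha,\beta\in\Q(E)$. Let $U\subseteq E$ be a dense open set on which $d,\alpha,\beta$ are regular and $d\,(\alpha^2-d\beta^2)$ does not vanish. Comparing the coefficients of $1$ and $\sqrt d$ in
\begin{equation}\label{restriction}
(u+v\sqrt d)^N=\alpha+\beta\sqrt d
\end{equation}
defines a closed subscheme $W\subseteq U\times\mathbb{A}^2$. It is finite \'etale over $U$, since after adjoining $\sqrt d$ it is obtained by extracting $N$th roots of the two units $\alpha\pm\beta\sqrt d$.

Each of the given points $z$ lying over $U$ yields a rational point of $W$ over $\xi(z)$. Hence some component of $W$ has infinitely many rational points. By Faltings' theorem \cite{Faltings}, its smooth completion $W_0$ has genus at most $1$. Since $W_0\to E$ is non-constant, it becomes an isogeny over $\Qbar$ once an origin is chosen above $\OO$. Multiplication by some $M$ on $E$ factors through this isogeny. Pulling back $u$ and $v$, we see from \eqref{restriction} that $g$ is an $N$th power in $\Qbar(Z^{(M)})$.
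\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Let $e\geq1$ kill all of the classes $\pair{\pi}{q_i}$, let $c$ be as in Proposition~\ref{independent}, and put
$$N:=2cemn,\qquad Z:=Y_N,\qquad \xi:=\xi_N.$$
Then $\xi$ is unramified over $\OO$, and $Z^{(M)}=Y_{NM}$.

\smallskip
\noindent\textit{The functions.} By \eqref{divide}, the class $e\pair{\xi}{q_i}$ is killed by $N$. Represent it by a divisor $\mathcal{D}_i$ over $\Q$ whose support avoids $\xi^{-1}(\OO)$, and choose $f_i\in\Q(Z)$ with $\dv(f_i)=N\mathcal{D}_i$. Define
$$g_0:=h\circ q_1\qquad\text{and}\qquad g_i:=\frac{f_i}{f_i\circ\tau}\quad(1\leq i\leq k).$$
The divisor of $g_0$ is $m$ times a divisor of class $-2\pair{T}{q_1}$. Since $\tau^*$ negates $\pair{\xi}{q_i}$, the divisor of $g_i$ for $i\geq1$ is $N$ times a divisor of class $2e\pair{\xi}{q_i}$. Moreover, $\tau$ fixes both points of $\xi^{-1}(\OO)$, so $g_1,\dots,g_k$ take the value $1$ there.

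We may therefore apply Lemma~\ref{ideals} to $g_1,\dots,g_k$ with exponent $N$. By (T1), we may also apply it to $g_0$ with exponent $m$; if $m=1$, then $g_0=1$. We obtain a subgroup $\Gamma\subseteq E(\Q)$ of finite index such that for each $z\in\xi^{-1}(\Gamma)$, there are fractional ideals $\mathfrak{a}_i$ of $\Q(z)$ with
\begin{equation}\label{powers}
(g_0(z))=\mathfrak{a}_0^m\qquad\text{and}\qquad (g_i(z))=\mathfrak{a}_i^N\quad(1\leq i\leq k).
\end{equation}

\smallskip
\noindent\textit{The fields.} Let $\Omega$ be the set of $P\in\Gamma$ with $NP\notin\pi(Y(\R))$. The group $N\Gamma$ is infinite, so its closure in $E(\R)$ contains $E(\R)^0$. Since $\pi(Y(\R))$ is compact, (S4) shows that $\Omega$ is infinite. For each $P\in\Omega$, choose a point $z=(P,y)\in Z(\Qbar)$. Then $K_P:=\Q(z)=\Q(y)$ is an imaginary quadratic field. The curve $Z$ has genus at least $2$, so by Faltings' theorem each field arises from only finitely many $P$. In particular, we may discard those $P$ for which $K_P$ has a unit other than $\pm1$. It now suffices to prove that both conclusions hold for $K_P$, for all but finitely many $P\in\Omega$.

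\smallskip
\noindent\textit{The class group.} Put $A:=\Z/m\Z\times(\Z/N\Z)^k$. By \eqref{powers}, for each $P\in\Omega$ we have a homomorphism
$$\Phi_P\colon A\to\CL(K_P),\qquad (b_0,b_1,\dots,b_k)\mapsto\big[\mathfrak{a}_0^{b_0}\,\mathfrak{a}_1^{b_1}\cdots\mathfrak{a}_k^{b_k}\big].$$
Suppose that a fixed integer vector $(b_0,\dots,b_k)$ lies in the kernel of $\Phi_P$ for infinitely many $P$, and set
$$g:=g_0^{\,b_0N/m}\,g_1^{b_1}\cdots g_k^{b_k}.$$
For these $P$, the ideal $(g(z))$ is the $N$th power of a principal ideal, so one of $\pm g(z)$ is an $N$th power in $K_P$. By Lemma~\ref{irreducible}, the function $g$ is an $N$th power in $\Qbar(Y_{NM})$ for some $M$. Hence the class of $\frac1N\dv(g)$, namely
$$-2b_0\pair{T}{q_1}+\pair{\xi}{2e\,(b_1q_1+\dots+b_kq_k)},$$
becomes trivial on $Y_{NM}$. Proposition~\ref{independent} gives $m\mid 2b_0$, and $N\mid 2ce\,b_i$ for $i\geq1$. It follows that $m\mid b_0$, and that $n\mid b_i$ for $i\geq 1$.

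Since $A$ is finite, we conclude that $\ker(\Phi_P)\subseteq\{0\}\times(n\Z/N\Z)^k$ for all but finitely many $P\in\Omega$. The image of $\Phi_P$ then surjects onto $\Z/m\Z\times(\Z/n\Z)^k$. Every quotient of a finite abelian group is isomorphic to one of its subgroups, so we obtain the required embedding.

\smallskip
\noindent\textit{The twist.} The Galois conjugate of $y$ is $\sigma y$. By (S1), conjugation therefore negates each point $q_i(y)\in E(K_P)$, and so these are rational points on the twist of $E$ by $K_P$. They are independent by the argument of Dem'janenko and Manin \cite[\S5.2]{Serre}, which runs as follows. Heights on a curve are asymptotically proportional to the degrees of their divisors \cite[Proposition~B.3.5]{HS}. Thus, for each $q\in\Lambda$, the canonical height $\hat h$ satisfies
$$\frac{\hat h(q(y))}{\hat h(NP)}\longrightarrow\frac{\deg q}{2}\qquad\text{as }\hat h(P)\to\infty.$$
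By (S1), the integral quadratic form $\deg$ is positive definite on $\Lambda$. The Gram matrix of $q_1(y),\dots,q_k(y)$ for the N\'eron--Tate pairing, divided by $\hat h(NP)$, therefore tends to a positive definite matrix. Hence these $k$ points are independent for all but finitely many $P\in\Omega$.
\end{proof}

\section{A Suitable Cover of Rank Two}\label{sec4}

In this section, we assume the hypotheses of Theorem~\ref{main}. Write $E\colon y^2=f(x)$ with $f\in\Q[x]$ a monic cubic, and let $\omega:=dx/y$. The odd part of $E_{\tor}(\Q)$ is cyclic, because it lies in the circle $E(\R)^0$. We let $T$ be a generator.

Our cover will parametrize pairs of points on a curve of genus two. The following construction is due to Howe, Lepr\'evost, and Poonen \cite[Proposition~4]{HLP}. We recall it in the form given by Rubin and Silverberg \cite[Theorem~3.1]{RS}, since we need the explicit differentials.

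\begin{lemma}\label{genus2}
There are $x_0\in\Q$ and $\kappa,\gamma\in\Q^\times$ for which the following are true.
\begin{enumerate}
\item The curve $C\colon w^2=f(x_0+\kappa z^2)$ has genus $2$.
\item There are morphisms $\phi_1,\phi_2\colon C\to E$ over $\Q$, with $\phi_1(z,w)=(x_0+\kappa z^2,w)$, such that
$$\phi_1^*\omega=2\kappa z\,\frac{dz}{w}\qquad\text{and}\qquad\phi_2^*\omega=\gamma\,\frac{dz}{w}.$$
\item We have $\phi_i\circ\iota=-\phi_i$, where $\iota(z,w):=(z,-w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose a curve $\widetilde E\colon y^2=\widetilde f(x)$ isogenous to $E$ over $\Q$, with $\widetilde f$ a monic cubic, and a Galois-equivariant bijection $\theta$ from the roots of $f$ to those of $\widetilde f$. If $E$ has a rational $2$-isogeny, take $\widetilde f=f$, and let $\theta$ be the transposition fixing a rational root. If the discriminant is a square, take $\widetilde f=f$, and let $\theta$ be a $3$-cycle. Otherwise, take a rational isogeny $E\to\widetilde E$ of odd prime degree, and let $\theta$ be the induced map on points of order $2$.

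The M\"obius transformation $\mu$ extending $\theta$ is defined over $\Q$. If it fixed $\infty$, it would lift to an isomorphism $E\to\widetilde E$ over $\Qbar$. Then $E$ would have an automorphism other than $\pm1$, or an endomorphism of prime degree, and hence complex multiplication. Thus we have $\mu(x)=\alpha+\beta/(x-x_0)$ with $\beta\neq0$. Here $f(x_0)\neq0$ and $\kappa:=\widetilde f(\alpha)\neq0$, which gives (1). Comparing divisors and values at $\infty$, we find that
$$\widetilde f(\mu(x))=\frac{\kappa\,f(x)}{(x-x_0)^3}.$$
Hence $(z,w)\mapsto\big(\alpha+\frac{\beta}{\kappa z^2},\ \frac{w}{\kappa z^3}\big)$ is a morphism $C\to\widetilde E$, and it pulls $dx/y$ back to $-2\beta\,dz/w$. Let $\phi_2$ be its composite with a rational isogeny $\widetilde E\to E$. Assertions (2) and (3) follow at once.
\end{proof}

The next identity is the source of (S2). Its point is that all of the pairings on the left are multiples of a single class. Let $K_C$ denote the canonical class of $C$, which is the class of a fiber of $z$.

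\begin{lemma}\label{key}
Let $p,p'\colon V\to C$ be morphisms of curves, and let $\phi$ be a non-zero $\Z$-linear combination of $\phi_1$ and $\phi_2$. Then in $\Pic(V)$, we have
$$\pair{\phi\circ p+\phi\circ p'}{\phi\circ p-\phi\circ p'}=(\deg\phi)\cdot\big(p^*K_C-p'^*K_C\big).$$
\end{lemma}

\begin{proof}
By Lemma~\ref{genus2}(2), the morphism $\phi$ is non-constant. By \eqref{basic}, the class $\pair{\phi}{\phi}$ is that of the polar divisor of $x\circ\phi$. This function is invariant under $\iota$, so it is a rational function of $z$ of degree $\deg\phi$. Hence $\pair{\phi}{\phi}=(\deg\phi)K_C$. By symmetry and bilinearity, the left side of the identity equals $p^*\pair{\phi}{\phi}-p'^*\pair{\phi}{\phi}$.
\end{proof}

Let $J$ be the Jacobian of $C$, and define
$$s\colon C\times C\to J,\qquad s(p,p'):=[(p)+(p')]-K_C.$$
By Riemann--Roch, the fiber $s^{-1}(0)$ is the graph of $\iota$, and $s$ identifies $J\smallsetminus\{0\}$ with the quotient of the complement of this graph by the exchange of factors. Let $\psi_i\colon J\to E$ be the homomorphism induced by $\phi_i$. By Lemma~\ref{genus2}(3), we have
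$$\psi_i(s(p,p'))=\phi_i(p)+\phi_i(p').$$
By Lemma~\ref{genus2}(2), the map $\psi:=(\psi_1,\psi_2)\colon J\to E^2$ is an isogeny. Fix an isogeny $\widehat\psi\colon E^2\to J$ over $\Q$ such that $\psi\circ\widehat\psi$ is multiplication by an integer $\nu\geq1$. For each integer $a\geq1$, we define a non-constant homomorphism
$$\beta_a\colon E\to J,\qquad \beta_a(x):=\widehat\psi(x,ax).$$
Our cover will be the pullback of $s$ by $\beta_a$. The next lemma will give both (S1) and (S4).

\begin{lemma}\label{real}
For all sufficiently large $a$, there are points $x_1,x_2,x_3\in E(\R)^0$ and $p_1,p_2,p_3\in C(\C)$ with $\beta_a(x_j)=s(p_j,\overline{p}_j)$, such that the numbers $z_j:=z(p_j)$ lie in the upper half plane and the vectors $(z_j\overline{z}_j,\ z_j+\overline{z}_j,\ 1)$ are linearly independent.
\end{lemma}

\begin{proof}
Consider the continuous map $\rho\colon C(\C)\to J(\R)$ given by $\rho(p):=s(p,\overline p)$. Its image lies in a single component of $J(\R)$, and we claim that this is $J(\R)^0$. A real Weierstrass point, if there is one, maps to $0$. Otherwise, the Weierstrass points form three conjugate pairs, whose images are $2$-torsion points with sum $0$. The component is then killed by both $2$ and $3$ in $J(\R)/J(\R)^0$, which proves the claim.

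On the open set where $z$ lies in the upper half plane, $\rho$ is injective, and hence open by invariance of domain. Choose small discs about $i$, $2i$, and $1+i$, so that the required linear independence holds for any choice of one point from each disc. The images under $\rho$ of the points of $C(\C)$ above these discs form three non-empty open subsets of $J(\R)^0$. The isogeny $\widehat\psi$ maps the torus $E(\R)^0\times E(\R)^0$ onto $J(\R)^0$. Finally, any given non-empty open subset of this torus meets the circle $\{(x,ax)\}$ for all sufficiently large $a$.
\end{proof}

Let $a$ be large enough for Lemma~\ref{real}. The map $s$ is an \'etale double cover over a Zariski neighborhood of each point $s(p_j,\overline p_j)$. Hence
$$\{(x,p,p')\in E\times C\times C\ :\ \beta_a(x)=s(p,p')\}$$
is an \'etale double cover over a dense open subset of $E$ containing the $x_j$. Let $Y$ be the smooth completion of this double cover, with its morphisms $\pi\colon Y\to E$ and $p,p'\colon Y\to C$. Since $\beta_a$ is non-constant, each geometric component of $Y$ maps onto $C$, and so has genus at least $2$. It follows that $Y$ is geometrically connected and that $\pi$ is ramified. The covering involution $\sigma$ exchanges $p$ and $p'$, so both are non-constant. We define
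$$q_i:=\phi_i\circ p-\phi_i\circ p'\quad(i=1,2)\qquad\text{and}\qquad\tau(x,p,p'):=(-x,\iota p',\iota p).$$
Put $\phi_0:=a\phi_1-\phi_2$. Applying $\psi$ to the equation $\beta_a\circ\pi=s(p,p')$ gives
\begin{equation}\label{sums}
\phi_1\circ p+\phi_1\circ p'=\nu\,\pi,\qquad \phi_2\circ p+\phi_2\circ p'=\nu a\,\pi,\qquad \phi_0\circ p+\phi_0\circ p'=0.
\end{equation}

\begin{proposition}\label{cover}
For all sufficiently large $a$, the data $(\pi,q_1,q_2)$ form a suitable cover of rank $2$. Moreover, $p$ maps $\pi^{-1}(\OO)$ bijectively onto the two points of $C$ with $z=\gamma/(2\kappa a)$, and for $y_0\in\pi^{-1}(\OO)$ we have $q_1(y_0)=2\phi_1(p(y_0))$.
\end{proposition}

\begin{proof}
We first prove (S2). Put $F:=p^*K_C-p'^*K_C$. We apply Lemma~\ref{key} to $\phi_0$, $\phi_1$, and $\phi_2$. By \eqref{sums}, this gives
$$0=(\deg\phi_0)\,F,\qquad \nu\,\pair{\pi}{q_1}=(\deg\phi_1)\,F,\qquad \nu a\,\pair{\pi}{q_2}=(\deg\phi_2)\,F.$$
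Since $\deg\phi_0>0$, the class $F$ has finite order, and hence so do $\pair{\pi}{q_1}$ and $\pair{\pi}{q_2}$.

Next we prove (S1). Clearly we have $q_i\circ\sigma=-q_i$. Suppose that $b_1q_1+b_2q_2$ is constant for some $(b_1,b_2)\neq(0,0)$, and put $\phi:=b_1\phi_1+b_2\phi_2$. With $\eta:=dz/w$, write $\phi_0^*\omega=L_0(z)\,\eta$ and $\phi^*\omega=L(z)\,\eta$. Here $L_0$ and $L$ are non-zero polynomials of degree at most $1$. Let $u:=z\circ p$ and $u':=z\circ p'$. The morphisms $\phi_0\circ p+\phi_0\circ p'$ and $\phi\circ p-\phi\circ p'$ are constant, so pulling back $\omega$ gives
$$L_0(u)\,p^*\eta+L_0(u')\,p'^*\eta=0\qquad\text{and}\qquad L(u)\,p^*\eta-L(u')\,p'^*\eta=0.$$
Since $p^*\eta\neq0$, it follows that $L_0(u)L(u')+L_0(u')L(u)=0$ on $Y$. This is a linear relation among $uu'$, $u+u'$, and $1$. It is non-trivial, because on formally setting $u'=u$ its left side becomes $2L_0(u)L(u)$. Evaluating it at the points $(x_j,p_j,\overline p_j)$ contradicts Lemma~\ref{real}.

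Condition (S4) holds because the two points above $x_1$ map to the non-real points $p_1$ and $\overline p_1$ of $C$.

It remains to prove (S3) and to describe the fiber over $\OO$. The identities $\pi\circ\tau=-\pi$ and $q_i\circ\tau=q_i$ follow from the definitions and Lemma~\ref{genus2}(3). Let $y_0\in\pi^{-1}(\OO)$, and put $p_0:=p(y_0)$. Then $p'(y_0)=\iota p_0$, so $q_1(y_0)=2\phi_1(p_0)$. For $y\in Y(\C)$ close to but different from $y_0$, we have $\beta_a(\pi(y))\neq0$. Hence $p(y)$ and $\iota p'(y)$ are distinct points close to $p_0$, and by \eqref{sums} they have the same image under $\phi_0$. Thus $\phi_0$ is ramified at $p_0$. Since $\phi_0^*\omega=(2\kappa az-\gamma)\,\eta$, this means that $z(p_0)=\gamma/(2\kappa a)$.

For large $a$, this is not the $z$-coordinate of a Weierstrass point, so $p(\sigma y_0)=\iota p_0\neq p_0$. Hence $\pi^{-1}(\OO)$ has two points, and $p$ separates them. Finally, $\tau$ preserves this fiber and $p(\tau y_0)=\iota p'(y_0)=p_0$. It follows that $\tau y_0=y_0$.
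\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{criterion}, it suffices to choose a large $a$ for which the cover in Proposition~\ref{cover} is $T$-suitable. We may assume that $m>1$. Let $y_0\in\pi^{-1}(\OO)$ and $p_0:=p(y_0)$. By Proposition~\ref{cover}, we have
$$z(p_0)=\frac{\gamma}{2\kappa a},\qquad \Q(y_0)=\Q(p_0),\qquad q_1(y_0)=2\phi_1(p_0).$$

As in the proof of Lemma~\ref{ideals}, there is a non-empty finite set $S$ of primes, depending only on $E$ and $h$, with the following property. For every number field $K$ and every $R\in E(K)\smallsetminus\{\pm T\}$, the valuation of $h(R)$ is divisible by $m$ at each prime of $K$ not above $S$. Suppose that $a$ is divisible by a sufficiently high power of each prime in $S$. Then the $x$-coordinate $x_0+\kappa\,z(p_0)^2$ of $\phi_1(p_0)$ is large at these primes, so $2\phi_1(p_0)$ is close to $\OO$ at every prime above $S$. Since $h(\OO)=1$, the value $h(2\phi_1(p_0))$ is a unit at those primes. Thus (T1) holds for all large multiples $a$ of some fixed integer.

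Now let $\ell\mid m$ be prime. The class of $(T)-(-T)$ has order $m$. Its pullback by $2\phi_1$ also has order $m$, because $\deg(2\phi_1)=8$ is prime to $m$. Hence $h\circ(2\phi_1)$ is not an $\ell$th power in $\Qbar(C)$. Adjoining its $\ell$th root to $\Q(C)$ therefore gives a cover of the $z$-line of degree $2\ell$. By Hilbert's irreducibility theorem \cite[Chapter~9]{Serre}, the fiber of this cover over $\gamma/(2\kappa a)$ is a single point of degree $2\ell$ for all integers $a$ outside a set of density zero. For such $a$, the field $\Q(p_0)$ is quadratic, and $h(2\phi_1(p_0))$ is not an $\ell$th power in it.

The multiples of a fixed integer have positive density, so there are arbitrarily large $a$ for which both (T1) and (T2) hold. For such $a$, we obtain a $T$-suitable cover of rank $2$, and Theorem~\ref{criterion} completes the proof.
\end{proof}

\end{document}
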